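# A short computer-free proof of the Cyclic Coloring Conjecture for faces of size at most six

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hebdige and Král' proved that every plane graph with faces of size at most six has a cyclic coloring with nine colors. Their proof uses 193 reducible configurations, 103 discharging rules and a computer check. We give a self-contained proof that can be checked entirely by hand.

## 1. Introduction

The *size* $|f|$ of a face $f$ is the number of vertices incident with it. A vertex coloring of a plane graph is *cyclic* if distinct vertices on a common face get distinct colors [7]. Borodin [3] conjectured that $\lfloor 3\Delta^*/2\rfloor$ colors suffice when all faces have size at most $\Delta^*$.

The case $\Delta^*=3$ is the Four Color Theorem [2], and the case $\Delta^*=4$ is due to Borodin [3, 4]. Amini, Esperet and van den Heuvel [1] proved the conjecture asymptotically. The general bounds $\lfloor 9\Delta^*/5\rfloor$ of Borodin, Sanders and Zhao [5] and $\lceil 5\Delta^*/3\rceil$ of Sanders and Zhao [8] give ten colors for $\Delta^*=6$. Hebdige and Král' [6] obtained the sharp bound.

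**Theorem.** *Every plane graph whose faces have size at most six has a cyclic coloring with at most nine colors.*

To my knowledge, the computer-assisted proof in [6] is the only previous one.

**What is new.** The proof below uses about two dozen short reductions and four discharging rules. The last rule pays for "tokens", which are allocated in Section 5. No computer and no external coloring theorem is used. Three things make this possible.

- Hexagons and vertices of degree three carry no charge, so the neighborhoods of a hexagon are never enumerated.
- One notion, the *open edge*, records when a vertex can afford to pay a nearby face.
- Two reductions deliberately drop a coloring constraint. If the constraint is then violated, the violation supplies a repeated color that completes the reduction.

As in [6], we contract subgraphs, extend colorings greedily, and discharge. Lemmas 1, 2 and 4(a) are versions of observations in [6], and Lemma 3 sharpens a list-coloring lemma from there. All are proved here.

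## 2. A minimal counterexample

A *coloring* is a cyclic coloring with colors $1,\dots,9$. Two distinct vertices *see* each other if they lie on a common face.

We allow loops and parallel edges. Contracting a non-loop edge increases no face size, and neither does joining two components by an edge. So suppose that $G$ is a connected counterexample with the fewest vertices and, subject to this, the fewest edges.

**Lemma 1.**

(a) Every vertex sees at least nine vertices.

(b) Every cycle of length at most six bounds a face.

(c) $G$ is simple and 2-connected, with minimum degree at least three. Every face is bounded by an induced cycle. Two faces that meet do so in one vertex or one edge.

(d) The sizes of two faces sharing an edge sum to at least nine.

*Proof.* (a) Otherwise contract an edge at the vertex, color the resulting graph, and then recolor that vertex.

(b) Otherwise color the two sides of the cycle separately, each together with the cycle. The cycle bounds a face in each part, so the colorings agree on it after a permutation of colors.

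(c) No edge lies between two distinct faces having at most six vertices altogether, since we could delete it. Together with (b), this shows that $G$ is simple.

A cutvertex would split $G$ into two parts sharing only that vertex and one face. We could color the parts, and permute colors so that they agree at the cutvertex and share no other color on that face. So $G$ is 2-connected. A vertex of degree two would see at most eight vertices, so the minimum degree is at least three. In particular, a path with two edges lies on at most one face.

A chord of a face $f$, together with an arc of $f$, would bound a second face containing that arc. Hence faces have no chords.

Suppose the boundaries of faces $f$ and $g$ have disconnected intersection. Then $g$ contains a path of length two or three that meets $f$ exactly in its ends. Together with a shortest arc of $f$, this path bounds a face, which must be $g$. The intersection is then that arc, a contradiction. So a nonempty intersection is a path, and it has at most one edge.

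(d) The two faces have at least seven vertices altogether and share exactly two. ∎

By (c), the faces around a vertex overlap only in that vertex and in the edges at it. We use this without comment to see that named vertices are distinct. It also shows that $v$ sees exactly $8+e(v)$ vertices, where
$$e(v)=\sum_{f\ni v}(|f|-2)-8\ \ge 1$$
is the *excess* of $v$.

Triangles, quadrilaterals, pentagons and hexagons always mean faces. The *type* of a vertex is the cyclic sequence of its face sizes. A vertex is *cubic* if it has degree three, and *big* otherwise. A $k$-vertex is a vertex of degree $k$. By Lemma 1, the cubic types are as follows.

| excess | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| types | 366, 456, 555 | 466, 556 | 566 | 666 |

A 4-vertex has excess $\sum|f|-16\ge2$, and a vertex of larger degree has excess at least five. A vertex of excess one is called *light*; it is necessarily cubic. If a cubic vertex lies on a given face, its *outer neighbor* is its neighbor off that face.

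A *link* is a path with two or three edges that does not lie on a single face and has no two consecutive edges on a common triangle.

**Lemma 2.**

(a) The ends of a link do not see each other.

(b) If $b,c$ are opposite vertices of a hexagon $f$, and $a$ is a neighbor of $b$ off $f$, then $a$ does not see $c$.

*Proof.* (a) Suppose both ends lie on a face $f$. As $f$ has no chords, some inner vertex is off $f$. If all inner vertices are off $f$, then the link and a shortest arc of $f$ bound a face, a contradiction. Otherwise the link is $abcd$ with $b$ on $f$ and $c$ off $f$. Now $bcd$ and a shortest arc of $f$ bound a face other than $f$. The arc is therefore a single edge, and $bcd$ is a triangle, again a contradiction.

(b) Suppose a face $g$ contains $a$ and $c$. By Lemma 1(c), it does not contain $b$. Draw new edges $bc$ in $f$ and $ca$ in $g$. The cycle $abc$ splits the graph into two parts $G_1,G_2$, each including the cycle and each having fewer vertices than $G$. Choose the names so that $G_2$ contains $j\le2$ vertices of $g$ other than $a,c$.

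Delete $bc$ from $G_1$ and the new edge $ca$ from $G_2$. All faces still have size at most six. Color both graphs so that $a,b,c$ get $7,8,9$.

In $G_1$, the two vertices of $f-\{b,c\}$ use a set $X\subseteq\{1,\dots,6\}$, and the vertices of $g-\{a,c\}$ use a set $Y$ of at most $4-j$ colors. In $G_2$, the $j$ vertices of $g-\{a,c\}$ have colors in $\{1,\dots,6\}$.

Permute $1,\dots,6$ in $G_2$ as follows. Send these $j$ colors outside $X\cup Y$, which is possible because $|X\cup Y|\le6-j$. Then send the at most two further colors used on $f$ outside $X$, which is possible because $4-j\ge2$. The two colorings now combine to color $G$. ∎

## 3. Merging and peeling

**Merging.** Take one or more disjoint nontrivial trees in $G$ such that no two leaves of the same tree see each other. Usually the trees are links. To *merge* them, contract each tree, color the smaller graph, and pull the colors back to $G$, leaving the inner vertices of the trees uncolored. This gives a partial coloring of $G$ in which the leaves of each tree have one color.

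Twice we first draw diagonals in some faces and use them in the trees. Two vertices that see each other in $G$ can then get the same color only if a diagonal separates them.

**Peeling.** In a partial coloring, the number of *repeats* at $v$ is the number of colored vertices that $v$ sees minus the number of colors on them.

To *peel* a sequence $v_1,\dots,v_k$, first uncolor all its members. The *help* of a vertex is its number of repeats plus the number of previously peeled vertices that it sees. We require each $v_i$ to have help at least $e(v_i)$.

Once all other vertices are colored, we can color $v_k,\dots,v_1$ in this order, since each sees at most eight colors when its turn comes. Thus **peeling all uncolored vertices gives a contradiction**. We write $v[i+j]$ to record that $v$ has at least $i$ repeats and sees at least $j$ previously peeled vertices.

**Lemma 3.** Suppose that exactly four uncolored vertices $a,b,c,d$ remain unpeeled, and that every two of them see each other except $a$ and $b$. Suppose the help falls short of the excess by at most one at each of $a,b,c$, and by at most two at $d$. Then $G$ has a coloring.

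*Proof.* The vertices $a,b,c,d$ have lists of available colors of sizes at least $2,2,3,2$. Shrink the lists to these sizes. At least three different unordered pairs of distinct colors can be placed on $c,d$. Choose one that is neither the list of $a$ nor the list of $b$. Then color $a$, $b$ and the peeled vertices. ∎

## 4. Light vertices and open edges

Two cubic vertices on a common triangle are *twins*, and the third vertex is their *apex*. Twins are light. The outer neighbor of a twin is always taken with respect to its triangle. A *double apex* is a 5-vertex that is the apex of two pairs of twins. It has type 36366 and excess six.

**Lemma 4.**

(a) No triangle has three cubic vertices.

(b) If a light vertex $z$ has a neighbor $y$ with $e(y)\le2$, then $y$ and $z$ are twins.

In (c)–(e), let $y$ be a 4-vertex with $e(y)\le3$ and neighbors $z,a,b,t$ in cyclic order, where $z$ is light.

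(c) No other neighbor of $y$ is light.

(d) The vertices $a,b$ are not both cubic of excess at most two.

(e) No edge of a quadrilateral joins $y$ to a 4-vertex of excess at most three.

Finally:

(f) The outer neighbor of a twin is neither a double apex nor a vertex of type 3666 with at least three light neighbors.

*Proof.* In each part, suppose the contrary.

(a) Contract an edge of the triangle $u_1u_2u_3$, color, and uncolor the triangle. Each $u_i$ sees seven colored vertices. The coloring extends unless all three have the same two available colors. In that case they see the same seven colors, without repeats. Take a vertex $t$ on the hexagon at $u_1u_3$ that is adjacent to neither $u_1$ nor $u_3$. Then $u_2$ does not see $t$, so it sees another vertex of the same color. One of $u_1,u_3$ sees both of these vertices, a contradiction.

(b) If $y$ is cubic, then $zy$ is on no triangle, and we merge a link with middle edge $zy$. If $y$ is big, merge the link $pyq$, where $p,z,q$ are consecutive neighbors of $y$. In both cases peel $z[1+0]$, $y[1+1]$.

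(c) If $b$ is light, merge $ayt$ and peel $z[1+0]$, $b[1+0]$, $y[1+2]$. Otherwise we may assume that $a$ is light. It has a neighbor $a'\ne y,z$ that $z$ sees: its outer neighbor if $a,z$ are twins, and otherwise the next vertex on the face containing $zya$. Merge $tyaa'$ and peel $z[1+0]$, $a[0+1]$, $y[1+2]$.

(d) By (c), neither $a$ nor $b$ is on a triangle. Extend $zya$ to $zyaa'$ along its face $A$, and extend $tyb$ to $tybb'$ along its face. Draw the diagonal $ya'$ in $A$ and the diagonal $ab$ in the face containing $ayb$. Merge the paths $tya'$ and $abb'$. This is allowed because $tyaa'$ and $aybb'$ are links. Uncolor $z$.

The only possible conflict is between $a$ and a colored vertex of $A-\{a,a'\}$. If there is none, peel $z[1+0]$, $y[2+1]$, $b[1+1]$. If there is one, that vertex has the color of $b'$, so $y$ still has two repeats after we uncolor $a$. Peel $z[1+0]$, $y[2+1]$, $a[0+2]$, $b[0+2]$.

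(e) Let the edge be $yy'$, and let its two faces contain the paths $pyy'p'$ and $qyy'q'$. Neither face is a triangle. Let $o$ be the fourth neighbor of $y$.

If $z=o$, merge $pyq$ and $p'y'q'$, and peel $z[1+0]$, $y[2+1]$, $y'[2+1]$. Otherwise assume $z=p$. Merge the tree with edges $oy,yy',y'p',y'q'$, whose leaves are pairwise joined by links. Peel $z[1+0]$, $y[2+1]$, $y'[1+2]$.

(f) Let $u,\bar u$ be twins with apex $x$, and let $v$ be the outer neighbor of $u$. Let $\bar uuvqp$ be a path along the hexagon at $\bar uu$. If $q$ is not light, merge the link $xuvq$. If $q$ is light, merge $xuvqp$, which Lemma 2(b) allows.

Peel $u[1+0]$, $\bar u[0+1]$, and then the other light neighbors of $v$. This is possible because the light neighbors of $v$ are consecutive around $v$. Finally peel $v[1+4]$ if $v$ has type 3666, and $v[1+6]$ if it is a double apex. ∎

Let $w$ be cubic, and let $wy$ be an edge whose two faces have size at least five. The *flanks* of $wy$ are the two neighbors of $y$ next to $w$ in the cyclic order around $y$. Note that $w$ sees both flanks. Call $wy$ *closed* if

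- $e(y)\le4$, or
- $e(y)=5$ and a flank is light, or
- $y$ is a double apex.

Otherwise call it *open*; then $y$ is big. Every closed edge satisfies
$$e(y)\le 4+\text{the number of light flanks of }wy. \tag{1}$$

**Lemma 5.** Let $rvwn$ be a link with $v,w$ cubic, and suppose the third neighbor $y$ of $w$ is big. Suppose both faces at $wy$ have size at least five, and one of them, $f$, contains $rvwy$. Then $wy$ is open in each of the following cases:

(i) $e(v),e(w)\le2$;

(ii) $v$ is a twin with apex $r$;

(iii) $e(w)\le3$, and $v$ is the outer neighbor of a twin $u\ne r,w$.

*Proof.* Suppose that $r,n$ have the same color and that $w$ gets one extra unit of help. Then $v$ and $w$ can be peeled, as follows. A bar denotes the other twin, and the counts omit the extra unit.

- In case (i), peel $w[1+0]$, $v[1+1]$.
- In case (ii), peel $v[1+0]$, $\bar v[0+1]$, $w[1+2]$.
- In case (iii), peel $u[1+0]$, $\bar u[0+1]$, $w[1+1]$, $v[1+3]$.

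None of these twins is adjacent to $y$. Now suppose $wy$ is closed.

If neither flank is light, merge $rvwn$ and the link through $y$ that joins the flanks. The flanks give $w$ its extra unit. By (1), we can finish with $y[2+2]$.

If a flank $p$ is light, let $w,p,o$ be consecutive neighbors of $y$. Then $o$ does not see $n$, because $oywn$ is a link. Nor does $o$ see $r$: use Lemma 2(b) if $f$ is a hexagon, and otherwise the link formed by $oy$ and the shorter arc of $f$ from $y$ to $r$. Merge the tree consisting of $rvwn$ and $wyo$.

The vertex $p$ sees $o$ and one of $r,n$. So we peel $p[1+0]$ first, which gives $w$ its extra unit. Continue as above, and then peel the other flank if it is light. Now $y$ has two repeats and sees $v$, $w$ and its light flanks. By (1), it can be peeled. ∎

## 5. Tokens

Consider an edge $wy$ with $w$ cubic, $y$ big, and both faces of size at least five. If it is open, or if $w$ is a twin, place on it one *token* for each hexagon containing it. We say that these tokens lie *at* $w$. Their *back face* is the face at $w$ that does not contain $wy$.

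**Proposition 6.** The tokens can be allocated, each at most once, so that

- every twin gets two;
- every edge of a quadrilateral with two cubic ends gets two;
- every pentagon with exactly four cubic vertices gets two, and every pentagon with five gets four.

We treat the three kinds of recipient in turn, and then check that no token is taken twice.

### 5.1. Twins

Let $u,\bar u$ be twins with apex $x$, and let $v$ be the outer neighbor of $u$. If $v$ is big, $u$ takes the two tokens on $uv$.

Suppose $v$ is cubic. One hexagon at $uv$ is $F=xuvwyr$, and the other contains a path $\bar uuvqp$. Let $\sigma$ be the link $xuvq$. Every peeling in this subsection starts with $u[1+0]$, $\bar u[0+1]$. We first show that
$$e(v)=4,\qquad e(w)\ge3,\qquad r\text{ is not light},\qquad e(q)\ge3. \tag{2}$$

After merging $\sigma$, the vertex $v$ has help three, so $e(v)=4$. If $e(w)\le2$ or $r$ is light, peel $w[1+1]$ or $r[0+1]$ respectively, and then $v[1+3]$. If $e(q)\le2$, merge $xuvqp$ instead, using Lemma 2(b), and peel $q[0+2]$, $v[1+3]$. This proves (2). In particular, the third face $C$ at $v$ is a hexagon.

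If $w$ is big, then $vw$ is open by Lemma 5(ii) applied to $\sigma$, and $u$ takes its two tokens.

Suppose $w$ is cubic, with third neighbor $n$. Let $E$ be the face containing $ywn$. By (2), $|E|\ge5$.

*The edge $wy$ is open.* Merge $\sigma$ and $nwyr$, and peel $v[2+2]$, $w[2+2]$. Then $y$ has help $1+3$. The flank $r$ is not light, and the other flank can be peeled if it is light. So if $wy$ were closed, (1) would let us peel $y$.

We also have the following.
$$\text{If $n$ is cubic, then $e(n)=4$ and its neighbors on $E$ are not light.} \tag{3}$$

To see this, let $vwnc$ run along $C$. Merge $\sigma$ and $ywnc$, and peel $v[2+2]$, $w[2+2]$. Then $n$ has help $1+2$, so $e(n)=4$. The vertex $w$ is not light by (2). If the other neighbor of $n$ on $E$ were light, we could peel it and then $n$. This proves (3).

If $E$ is a hexagon, $u$ takes the two tokens on $wy$. If $E$ is a pentagon, then $n$ is big by (3), and $wn$ is open by Lemma 5(iii) applied to $qvwy$. In this case $u$ takes the token on $wy$ and the token on $wn$.

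### 5.2. Edges of quadrilaterals

Let $Q=n_1u_1u_2n_2$ be a quadrilateral with $u_1,u_2$ cubic. By Lemma 4(b), both have type 466. Let $F=u_1u_2\cdots u_6$ be the hexagon at $u_1u_2$, and let $\sigma$ be the link $u_6u_1u_2n_2$. We choose one token for the end $u_2$. The token for $u_1$ is chosen symmetrically.

**Case 1: $u_3$ is big.** By Lemma 5(i), $u_2u_3$ is open. Take its token belonging to $F$.

In the remaining cases $u_3$ is cubic, with neighbor $n_3$ off $F$. It is not light, by Lemma 4(b). Merge $\sigma$ and $n_3u_3u_4u_5$, and peel
$$u_2[2+0],\quad u_1[1+1],\quad u_3[2+2].$$
Then $u_4$ has help $1+3$, so $e(u_4)\ge5$.

**Case 2: $e(u_3)\ge3$ and $u_5$ is not light.** Both faces at $u_3u_4$ have size at least five. If this edge has a light flank, the flank is not $u_5$ and can be peeled next. So (1) shows that the edge is open. Take its token belonging to $F$.

**Case 3: $e(u_3)=2$ or $u_5$ is light.** We show that $u_6$ and $n_1$ are big.

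Suppose $u_6$ is cubic. The mirror image of the argument above gives $e(u_5)\ge5$, so $e(u_3)=2$. Merge $u_5u_6u_1n_1$ and $u_4u_3u_2n_2$. Peeling $u_1[2+0]$, $u_2[2+0]$, $u_3[1+2]$, $u_6[1+3]$ gives a contradiction.

Suppose $n_1$ is cubic. Put $t=u_3$ if $e(u_3)=2$, and $t=u_5$ otherwise. Merge $\sigma$ alone and uncolor $n_1$ and $t$. These two vertices are joined by a link, so they do not see each other. Each of $n_1,u_1,u_2,u_3$ sees both ends of $\sigma$. Hence each of $n_1,t,u_1,u_2$ lacks at most one unit of help, and Lemma 3 gives a contradiction.

Since $u_6$ is big, $u_1u_6$ is open as in Case 1. Take its token belonging to the hexagon other than $F$. The edge $u_1n_1$ takes no tokens, because $n_1$ is big. So no token with back face $Q$ is taken twice by the edges of $Q$.

### 5.3. Pentagons

Let $P=v_1\cdots v_5$ be a pentagon in which $v_1,\dots,v_4$ are cubic, with outer neighbors $n_1,\dots,n_4$. For $i=1,2,3$, let $S_i$ be the other face at $v_iv_{i+1}$. By Lemmas 1(d) and 4(b), $|S_i|\ge5$.

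**Claim A.** *If $S_i$ is a pentagon, then $v_in_i$ and $v_{i+1}n_{i+1}$ each carry a token.*

*Proof.* By Lemma 4(b), $v_i$ and $v_{i+1}$ have type 556. By Lemma 5(i), it suffices to show that their outer neighbors are big.

Let $v$ be one of the two vertices, and suppose its outer neighbor $n$ is cubic. Then $e(n)\le3$. Write $P=vabcd$ in a direction for which $a,b$ are cubic. Let $mnvaa'$ be a path along the other face at $va$. Merge $dvnm$ and $a'abc$, and peel $v[2+0]$, $a[2+1]$, $n[1+2]$, $b[1+2]$. ∎

**Claim B.** *If $S_1,S_2,S_3$ are hexagons, then $v_2n_2$ or $v_3n_3$ is open, and so carries two tokens.*

*Proof.* Suppose both edges are closed. Write
$$S_1=v_1v_2n_2m's'n_1,\qquad S_2=v_2n_2msn_3v_3 .$$
The flanks of $v_2n_2$ are $m$ and $m'$.

First suppose that $e(n_2)\le4$, or that $e(n_2)=5$ and $m'$ is light. Draw the diagonals $n_2n_1$ in $S_1$ and $v_2s$ in $S_2$. Merge the three paths
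$$mn_2n_1,\qquad sv_2v_1,\qquad n_3v_3v_4v_5.$$
Lemma 2(b) allows the first two, and the third is a link. Uncolor $m'$ if it is light.

Since $v_1$ is cubic, $n_1$ and $v_5$ still share a face. So $m$ and $n_3$ have different colors. The only possible conflict is therefore between $v_1$ and one of $m',s'$.

- If there is no conflict, peel $v_2[3+0]$, then $m'$ if it is light, then $v_3[2+1]$ and $v_4[1+2]$. Finally peel $n_2$, which has two repeats and sees $v_2,v_3,m'$.
- If there is a conflict, uncolor $v_1$. The color of $s$ is still repeated, on $m'$ or $s'$. Peel $v_2[3+0]$, and then $m'$ if it is light. Now $v_3$ and $v_4$ each have help at least $1+1$, and $v_1$ has help at least $0+1$. The vertex $n_2$ has help at least $2+1$, and one more if $m'$ is light. As $n_2v_2v_3v_4$ is a link, Lemma 3 applies with $(a,b,c,d)=(n_2,v_4,v_3,v_1)$.

Both outcomes are contradictions. Since $v_2n_2$ is closed, it follows that $n_2$ is big and $m$ is light. By symmetry $s$ is light. By Lemma 4(b), $m$ and $s$ are twins; let $x$ be their apex.

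Neither $n_2m$ nor $n_2v_2$ lies on a triangle. So $n_2$ is not a double apex, and $e(n_2)=5$. Merge the tree formed by the path $xmn_2v_2v_3$ and the edge $n_2m'$. Its leaves are pairwise joined by the links $xmn_2m'$, $m'n_2v_2v_3$ and $xsn_3v_3$. Peel $m[1+0]$, $s[0+1]$, $v_2[1+2]$, $n_2[2+3]$. ∎

The two claims give at least two tokens with back face $P$.

Suppose all five vertices of $P$ are cubic, so that the claims apply to every four consecutive vertices. The edges that $P$ shares with other pentagons are pairwise disjoint, since their ends have type 556.

- If there are two such edges, Claim A gives four tokens.
- If there is exactly one, label it $v_5v_1$. Claim A gives a token at each of its ends, and Claim B gives two more at $v_2$ or $v_3$.
- If there is none, Claim B shows that at least three of the five edges leaving $P$ carry two tokens each.

So $P$ can take the tokens it needs from those with back face $P$.

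### 5.4. No token is taken twice

A token whose back face is not a hexagon is taken only by that face, or by a twin or an edge of that face, and at most once.

The other tokens that are taken lie at $v$ or $w$ in §5.1, or at $u_3$ in Case 2 of §5.2. In Case 2, the token determines $F$ and the directed edge $u_3u_4$, and hence its recipient. Moreover, $u_3$ has a cubic neighbor of excess two. By (2) and (3), the vertex at which a twin collects has no such neighbor. So only a conflict between two twins remains possible.

A twin collecting at its vertex $v$ is the only light neighbor of $v$, by (2). If a twin collects at its vertex $w$, then $w$ has no light neighbor, by (2) and (3). So two conflicting twins $u,u^*$ would have $w^*=w$, where stars mark the notation of §5.1 for $u^*$.

By (2), $v^*\ne v$. As $y$ is big, this forces $v^*=n$. As $y^*$ is big, we get $y^*=y$ and $F^*=E$. Thus $n$ is cubic and has the light neighbor $u^*$ on $E$, contrary to (3). This proves Proposition 6. ∎

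## 6. Discharging

We need one more reduction. A *4-apex* is an apex of degree four. On a pentagon it has type 3656 and excess four.

**Lemma 7.** If each of four consecutive vertices of a pentagon is cubic or a 4-apex, then all four are cubic.

*Proof.* Otherwise we can write the pentagon as $xabcd$, where $x$ is a 4-apex and each of $a,b$ is cubic or a 4-apex. Let $u,\bar u$ be the twins with apex $x$, named so that the hexagon at $xa$ is $xuvta'a$. Merge $dxuv$, and if $a$ is cubic also merge $a'abc$. Peel $\bar u[1+0]$, $u[0+1]$.

If $a$ is a 4-apex, then $a'$ is a twin. Peel $a'[0+1]$, $x[1+3]$.

If $a$ is cubic, peel $x[2+2]$, $a[2+2]$. If $b$ is cubic, finish with $b[1+2]$. Otherwise the hexagon at $ab$ contains a twin adjacent to $b$. Peel that twin, and then $b[1+3]$. ∎

Call a vertex *poor* if it has type 3646 and its triangle contains a cubic vertex, or if it has type 4555 and has a cubic neighbor on its quadrilateral. A poor vertex has excess three and a light neighbor. Lemma 4(c)–(e) therefore gives:

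**(P)** *A poor vertex has at most one cubic neighbor on its quadrilateral. Neither of its neighbors there is a 4-vertex of excess at most three; in particular, neither is poor.*

Give each vertex $v$ charge $8(\deg v-3)$ and each face $f$ charge $4(|f|-6)$. By Euler's formula, the total is $-48$. Each big vertex $y$ now pays as follows.

**R1.** It gives each incident triangle $4$, $6$ or $8$, according as the triangle has $0$, $1$ or $2$ cubic vertices.

**R2.** It gives each incident quadrilateral $2$. Unless $y$ is poor, it adds a *bonus* of $1$ for each of its neighbors on that quadrilateral that is cubic or poor.

**R3.** It gives each incident pentagon $2$, unless $y$ is a 4-apex.

**R4.** It pays $1$ for each token on its edges. The payment goes to the triangle, quadrilateral or pentagon for which the token was taken in Proposition 6. Payments for unused tokens are discarded.

The total charge does not increase. We show that every final charge is nonnegative. Cubic vertices and hexagons keep charge zero.

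### Faces

A **triangle** needs $12$. By Lemma 4(a), it receives $4+4+4$, or $6+6$, or $8$ and four tokens.

A **quadrilateral** needs $8$. Each big vertex on it gives a basic amount $2$, which we split equally between its two edges on the quadrilateral. Then every edge accounts for at least $2$:

- An edge with two big ends gets $1$ from each.
- An edge with two cubic ends gets two tokens.
- An edge with a cubic end and a big end $y$ gets $1$ and a bonus. If $y$ is poor, we use the bonus paid for $y$ by its other neighbor on the quadrilateral, which is big and not poor by (P).

A **pentagon** needs $4$. If at least two of its vertices pay under R3, this is enough. Otherwise, by Lemma 7, it has either four cubic vertices and one paying vertex, or five cubic vertices. Proposition 6 supplies the rest.

### Big vertices

Distribute the payments of a big vertex $y$ over its edges. Split each payment under R1–R3, other than a bonus, equally between the two edges of that face at $y$. Assign each bonus and each token to its own edge. The resulting *costs* are as follows.

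| sizes of the faces at the edge | cost |
|---|---|
| 3, 6 | $2$, $3$ or $4$, for a triangle with $0$, $1$ or $2$ cubic vertices |
| 4, 5 | $2$, or $3$ with a bonus |
| any other pair | at most $2$ |

**Degree $d\ge6$.** The vertex pays at most $4d\le8(d-3)$.

**Degree five.** The charge is $16$. A vertex on no triangle pays at most $15$. A vertex on one triangle has at most one edge between a quadrilateral and a pentagon, so it pays at most $8+3+2+2=15$. A vertex on two triangles has type 36366, and pays at most $8+6+2=16$ unless it is a double apex. A double apex pays $16$ to its triangles. Its fifth edge has no tokens, by the definition of closed edges and Lemma 4(f).

**Degree four.** The charge is $8$, so we may assume that some edge costs more than $2$.

First suppose that $y$ lies on a triangle with a cubic vertex $z$. Type 3636 is excluded by Lemma 4(b), which leaves three types.

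- *Type 3646.* Here $y$ is poor. By Lemma 4(c), it pays $6+2$.
- *Type 3656.* There are no tokens, since $e(y)=4$ and no edge at $y$ lies between two hexagons. So $y$ pays $6+2$ or $8+0$.
- *Type 3666.* Let $a,b$ be the neighbors of $y$ off the triangle, with $a$ next to $z$. Since $e(y)=5$, an edge to $y$ with a light flank has tokens only if its other end is a twin. If $y$ is an apex, both $ay$ and $by$ have a light flank, so by Lemma 4(f) neither has tokens, and $y$ pays $8$. Otherwise $y$ pays $6$ to the triangle. If both edges had tokens, then $a$ would be a twin, and hence so would $b$, contrary to Lemma 4(f). So $y$ pays at most $6+2$.

Now suppose that $y$ pays a bonus on an edge $yz$ between a quadrilateral $Q$ and a pentagon. Then $y$ is not poor, and $z$ is either light or poor of type 4555. Also $e(y)\le5$.

- *$e(y)\le3$.* By (P), $z$ is light. By Lemma 4(b), $e(y)=3$. Since $y$ is not poor, it has type 4546. Let its neighbors be $z,a,b,t$ in cyclic order, with $a$ on $Q$. None is poor, by (P). The vertex $t$ is big by Lemma 4(c), and at most one of $a,b$ is cubic by Lemma 4(d). There are no tokens, as every edge at $y$ is on a quadrilateral. So $y$ pays $6$ and at most two bonuses.
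- *$e(y)=4$.* The type is 4556 or 4565. There are no tokens, for the same reason as for type 3656. So $y$ pays at most $4+2+2$.
- *$e(y)=5$.* The type is 4566, and the costs are at most $3,2,2,2$. It suffices to find an edge of cost $1$.

  If $z$ is light, it is a flank of the edge between the pentagon and a hexagon. That edge therefore has no token and costs $1$.

  If $z$ is poor, write $Q=yzac$. Then $a$ has type 456, so $ac$ lies on a hexagon. By Lemma 4(b), $c$ is not cubic. If $c$ were poor, it would have type 3646 and two light neighbors, contrary to Lemma 4(c). So $yc$ has no bonus and costs $1$.

Every final charge is nonnegative, yet the total is at most $-48$. This contradiction proves the Theorem. ∎
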